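\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm H}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\thom}{\mathrm{th}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Finite orientations and Poincar\'e Duality}
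\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panin and Yagunov derived Poincar\'e Duality for smooth projective varieties from the existence of a Chern element on $\P^\infty$. We determine how much of this hypothesis is needed. Over an algebraically closed or a finite field, a commutative ring $T$-spectrum satisfies Poincar\'e Duality on all smooth projective $d$-folds if and only if it has a Chern element on $\P^d$. The same is true over any field unless $d+1$ is a power of a prime $p$. In that case the exact obstruction to the sufficiency of such an element is a zero-cycle modulo $p$. In particular, over every field, duality in all dimensions is equivalent to orientability.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In topology, a complex orientation of a ring spectrum gives every compact complex manifold a fundamental class, and hence Poincar\'e Duality~\cite{Ad}. An orientation is a class on the infinite projective space, while a manifold has finite dimension. Classes defined only on a finite projective space already orient complex bundles over complexes of bounded dimension. This is the theory of Ravenel's spectra $X(n)$, see~\cite{Ra,Hop}.

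Now fix a field $k$ and a commutative ring $T$-spectrum $A$ over $k$. Panin and Yagunov~\cite{PY} assume that the $T$-suspension of the unit, which is a class on $\P^1$, extends to a Chern element $\gamma\in A^{2,1}(\P^\infty)$. They prove that every smooth projective variety $X$ of dimension $d$ then has a class $[X]\in A_{2d,d}(X)$ for which
\begin{equation}\label{PD}
\smallfrown[X]\colon A^{*,*}(X)\longrightarrow A_{2d-*,d-*}(X)
\end{equation}
is an isomorphism. Their theorem has since been extended to general bases and to smooth proper morphisms by means of Atiyah duality and the six operations~\cite{Ay,CD,De1,De2}, and to theories without homotopy invariance~\cite{AHI,Pa,Six}. In these extensions one either twists the homology by the tangent bundle, or removes the twist by assuming an orientation. We are concerned with a different question: for which spectra does the untwisted statement~\eqref{PD} hold?

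Call an extension of the suspended unit to $\P^n$ a \emph{Chern element of order $n$}. For $k$ algebraically closed or finite, our main result reads:
\begin{quote}
\emph{$A$ satisfies Poincar\'e Duality on all smooth projective varieties of dimension $d$ if and only if $A$ has a Chern element of order $d$.}
\end{quote}
The necessity holds over any field. It uses only that the maps~\eqref{PD} are onto for $d-1$ explicit toric varieties, with no normalization or compatibility of the classes $[X]$. It follows that the hypothesis of~\cite{PY} is equivalent to its conclusion.

The sufficiency is delicate, because a Chern element of order $d$ orients $\cO(1)$ only on $\P^{d-1}$, and does not orient all bundles on a $d$-fold. Over any field, order $d+1$ is enough, and order $d$ is enough if $d+1$ is not a prime power. If $d+1=p^r$, we show that a given $d$-fold $X$ has duality for all spectra with a Chern element of order $d$ exactly when its additive Chern class $s_d(X)$ is divisible by $p$ in $\CH_0(X)$. This divisibility can fail (Example~\ref{fermat}), so the displayed statement is false for some fields. For such fields we do not claim that order $d+1$ is necessary.

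Here are two examples, with $k$ algebraically closed or finite. The first is the sphere spectrum with an integer $N$ inverted, which is never orientable. It satisfies Poincar\'e Duality in dimension $d$ precisely when every prime $p\le d$ divides $N$. Thus, after inverting $d!$, duality for $d$-folds holds in every representable theory. The second is a family of $E_\infty$-ring spectra freely generated by a Chern element of finite order. For an arbitrary ring spectrum, the first dimension in which duality fails is always a prime power, and this family shows that each prime power occurs.

Several ideas come from earlier work. Finite orientations are taken from topology~\cite{Ra,Hop}. The role of $s_d$, and of products of projective spaces and hypersurfaces of bidegree $(1,1)$, goes back to Milnor's computation of complex cobordism. The case of curves, where our divisibility condition asks for a theta characteristic, is essentially due to R\"ondigs~\cite{Ro}; see also~\cite{An}, and~\cite{Li} for related results on surfaces. Our use of Steenrod operations follows the proofs of Wu's formula and of Rost's degree formula~\cite{Me}. The truncation in Section~\ref{sec:obs} is a simple case of the idea behind the Chow $t$-structure~\cite{BKWX}.

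Section~\ref{sec:twist} recalls twisted cohomology and Atiyah duality. Section~\ref{sec:main} states the Duality theorem and reduces it to three theorems on orientations, which occupy Sections~\ref{sec:or}, \ref{sec:ext} and~\ref{sec:obs}. Appendix~\ref{appA} collects consequences of Morel's theorems, and Appendix~\ref{appB} treats the divisibility of $s_d(X)$.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item A variety is a connected smooth quasi-projective $k$-scheme, $\cT_X$ is its tangent bundle, and $\pt=\operatorname{Spec}k$. Toric varieties are split.
\item $\SH(X)$ is the stable motivic $\infty$-category, $\one$ is its unit, and $[-,-]$ denotes homotopy classes of maps.
\item $T=S^{2,1}$ is the pointed projective line and $\eta\colon S^{1,1}\to\one$ is the Hopf map.
\item A ring spectrum is a commutative monoid in the homotopy category of $\SH(k)$. The letter $A$ always denotes one.
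\item $\lambda=[\cO(1)]-1\in K_0(\P^n)$, and $\nu=\nu_X=\dim X-[\cT_X]\in K_0(X)$.
\item $s_d\colon K_0(X)\to\CH^d(X)$ is the additive characteristic class with $s_d(L)=c_1(L)^d$ for line bundles, and $s_d(X)=s_d(\cT_X)$.
\item For $d\ge1$, $m_d=\gcd\{\binom{d+1}{i}:1\le i\le d\}$. It equals $p$ if $d+1$ is a power of a prime $p$, and $1$ otherwise.
\end{itemize}

\section{Some twisted (co)homology groups}\label{sec:twist}

Let $f\colon X\to\pt$ be a variety. A class $\xi\in K_0(X)$ determines, up to isomorphism, an invertible Thom object $S^\xi\in\SH(X)$. It is compatible with pull-backs, and $S^{\xi+\zeta}\simeq S^\xi\wedge S^\zeta$. Put $X^\xi=f_\sharp S^\xi$, a compact object of $\SH(k)$. For $\xi$ of rank $0$ we write
\[
A^{a,b}(X,\xi)=[X^\xi,\Sigma^{a,b}A]=[S^\xi,\Sigma^{a,b}f^*A].
\]
The cup-product adds the twists.

An \emph{orientation} of $\xi$ is a class $u\in A^{0,0}(X,\xi)$ such that the induced map $S^\xi\wedge f^*A\to f^*A$ is an isomorphism. This condition is local in the Nisnevich topology. When $S^\xi$ is trivialized, it says that $u$ is a unit of $A^{0,0}(X)$. An orientation has an inverse $u^{-1}\in A^{0,0}(X,-\xi)$. Hence the orientable classes form a subgroup of $K_0(X)$, and they are stable under pull-back. In motivic cohomology every $\xi$ of rank $0$ is oriented by its Thom class $\thom(\xi)$.

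We use two elementary observations.
\begin{enumerate}
\item[{\bf O.1}] For a line bundle $L$ one has $S^L\simeq S^{L^\vee}$, cf.~\cite{Ro,An}. Indeed, the complements of the zero sections in $L$ and $L^\vee$ are isomorphic over $X$.
\item[{\bf O.2}] On a projective toric variety, a class $u\in A^{0,0}(X,\xi)$ is an orientation as soon as it is a unit at one rational point. This follows from homotopy invariance, since $X$ is covered by open affine spaces with a common rational point.
\end{enumerate}

Let $X$ be projective of dimension $d$. Atiyah duality is a natural isomorphism $f_\sharp(-)\simeq f_*(S^{\cT_X}\wedge-)$ of functors on $\SH(X)$, see~\cite{Ay,CD}. Applied to $S^\xi\wedge f^*A$, it gives
\begin{equation}\label{atiyah}
A_{a,b}(X^\xi)\simeq A^{2d-a,d-b}(X,\nu-\xi).
\end{equation}
We need the following standard properties.
\begin{enumerate}
\item[{\bf D.1}] The isomorphism~\eqref{atiyah} takes the cap-product with $\alpha\in A^{*,*}(X)$ to the cup-product with $\alpha$.
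\item[{\bf D.2}] For a rational point $x$, let $\kappa_x\colon X^\xi\to X^\xi/(X-x)^\xi\simeq T^d$ be the collapse map. Then~\eqref{atiyah} takes $(\kappa_x)_*$ to the restriction to $x$, up to a unit.
\item[{\bf D.3}] The spectrum $T^{-d}\wedge X^\nu$ is dual to $X_+$. For $\xi=0$, the map~\eqref{atiyah} is the slant-product with a class $\mathrm{ev}\in A^{2d,d}(X\times X,p_1^*\nu)$ supported on the diagonal. For a morphism $g\colon X\to Y$ of projective varieties, the dual map $g^\vee\colon T^{d-\dim Y}\wedge Y^\nu\to X^\nu$ induces, through the Thom isomorphisms, the push-forward $g_*$ in motivic cohomology.
\end{enumerate}
The first two are the naturality of Atiyah duality with respect to multiplication by $\alpha$ and to the unit $\mathrm{id}\to x_*x^*$. For the third see~\cite[\S3]{Hoy1} and~\cite{De1}.

\section{Poincar\'e Duality Theorem}\label{sec:main}

\begin{de}
Let $n\ge1$. A {\bf Chern element of order $n$} is a map from the pointed space $\P^n$ to $T\wedge A$ whose restriction to $\P^1=T$ is the suspension of the unit. The spectrum $A$ is {\bf orientable} if such a map exists on $\P^\infty$.
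\end{de}

Collapsing the complement of a hyperplane gives an isomorphism $\P^n\simeq T\wedge(\P^{n-1})^\lambda$, under which $\P^1$ corresponds to the fibre over a point. So, by {\bf O.2},
\begin{equation}\label{chern}
A\text{ has a Chern element of order }n\iff\lambda\text{ is orientable on }\P^{n-1}.
\end{equation}
Order $1$ is no condition. Since $\P^2$ is the cone of the Hopf map, a Chern element of order $2$ exists if and only if $\eta$ maps to zero in $A_{1,1}(\pt)$.

\begin{de}
Let $X$ be a projective variety of dimension $d$. We say that $A$ {\bf satisfies Poincar\'e Duality on $X$} if there is a class $[X]\in A_{2d,d}(X)$ for which the map~\eqref{PD} is bijective.
\end{de}

\begin{theorem}[\bf Poincar\'e Duality]\label{main}
Let $k$ be a field and $d\ge1$. For a projective variety $X$ of dimension $d$ consider the condition
\begin{equation}\label{star}
s_d(X)\in m_d\cdot\CH_0(X).\tag{$*$}
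\end{equation}
\begin{enumerate}
\item[(a)] If $A$ has a Chern element of order $d$, then $A$ satisfies Poincar\'e Duality on all projective varieties of dimension less than $d$, and on those of dimension $d$ which satisfy~\eqref{star}. The inverse of the duality map is the slant-product with a class supported on the diagonal.
\item[(b)] If $A$ satisfies Poincar\'e Duality on all projective toric varieties of dimension $d$, then $A$ has a Chern element of order $d$.
\item[(c)] There is an $E_\infty$-ring spectrum with a Chern element of order $d$ which does not satisfy Poincar\'e Duality on any projective $d$-fold violating~\eqref{star}.
\item[(d)] Condition~\eqref{star} holds for all $X$ in each of these cases: $d+1$ is not a prime power; $k$ is algebraically closed; $k$ is finite; $k$ is perfect and $d+1$ is a power of its characteristic.
\end{enumerate}
\end{theorem}

The statement displayed in the Introduction is the combination of (a), (b) and (d). The proof rests on the next three theorems.

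\begin{theorem}[\bf The Orientation Theorem]\label{orient}
Let $A$ have a Chern element of order $d$. Let $X$ be a variety of dimension at most $d$, not necessarily projective, and let $\xi\in K_0(X)$ have rank $0$. If $s_d(\xi)\in m_d\cdot\CH^d(X)$, then $\xi$ is orientable. If $d\ge2$ and $m_d$ is invertible in $A^{0,0}(\pt)$, the condition on $s_d(\xi)$ can be dropped.
\end{theorem}

For $2\le n\le d$, let $B_{n,d}$ be the blow-up of $(\P^1)^d$ along $\{x_1=\dots=x_n=1\}$. A change of coordinates shows that it is a toric variety.

\begin{theorem}[\bf The Extension Theorem]\label{extend}
Suppose that for each $2\le n\le d$ there is a class in $A_{2d,d}(B_{n,d})$ such that the cap-product with it maps $A^{2,1}(B_{n,d})$ onto $A_{2d-2,d-1}(B_{n,d})$. Then $A$ has a Chern element of order $d$. If $A$ has Chern elements of all finite orders, then $A$ is orientable.
\end{theorem}

\begin{theorem}[\bf The Obstruction Theorem]\label{obstruct}
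Let $d+1=p^r$ with $p$ prime and $r\ge1$. There are an $E_\infty$-ring spectrum $R_d$ with a Chern element of order $d$ and a ring map $\rho\colon R_d\to\HH\F_p$ with the following property. If $X$ is a variety, $\xi\in K_0(X)$ has rank $0$, and some $u\in R_d^{0,0}(X,\xi)$ has $\rho(u)\ne0$, then $s_d(\xi)\in p\cdot\CH^d(X)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) We have $s_d(\nu)=-s_d(X)$, and $\CH^d(X)=0$ if $\dim X<d$. By Theorem~\ref{orient}, $\nu$ has an orientation $u$. Let $[X]$ correspond to $u$ under~\eqref{atiyah}. By {\bf D.1} the cap-product with $[X]$ becomes multiplication by $u$, which is bijective. By {\bf D.3} its inverse sends $a$ to
\[
u^{-1}\smallsmile(\mathrm{ev}/a)=\bigl(p_1^*(u^{-1})\smallsmile\mathrm{ev}\bigr)/a.
\]

(b) This follows from Theorem~\ref{extend}.

(c) If $m_d=1$, no variety violates~\eqref{star} and we may take $\HH\Z$. Let $d+1=p^r$, and suppose that $R_d$ satisfies Poincar\'e Duality on a $d$-fold $X$. Let $u\in R_d^{0,0}(X,\nu)$ correspond to $[X]$. By {\bf D.1} every element of $R_d^{2d,d}(X,\nu)$ is a multiple of $u$. By Lemma~\ref{chow} the composite
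\[
[X^\nu,T^d]\to R_d^{2d,d}(X,\nu)\xrightarrow{\rho}(\HH\F_p)^{2d,d}(X,\nu)=\CH_0(X)/p
\]
is onto. Its target is nonzero, because the degree maps $\CH_0(X)$ onto an infinite cyclic group. Hence $\rho(u)\neq0$, and Theorem~\ref{obstruct} gives~\eqref{star}.

(d) In the first case $m_d=1$. The others are Proposition~\ref{divisible}.
\end{proof}

\begin{cor}
Over any field, $A$ satisfies Poincar\'e Duality on all projective varieties if and only if $A$ is orientable.
\end{cor}

\begin{proof}
Use Theorem~\ref{main}(a),(b) and the last assertion of Theorem~\ref{extend}.
\end{proof}

\begin{cor}
Let $k$ be algebraically closed or finite. If $A$ is not orientable, the least dimension of a projective variety on which $A$ fails Poincar\'e Duality is a prime power. Every prime power occurs in this way.
\end{cor}

\begin{proof}
Let $n$ be this dimension. By Theorem~\ref{main}, $n\ge2$, and $A$ has a Chern element of order $n-1$ but none of order $n$. So $\lambda$ is not orientable on $\P^{n-1}$, and Theorem~\ref{orient} forces $m_{n-1}\ne1$.

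Conversely, let $n=p^r$. On $\P^{n-1}$ the class $s_{n-1}(\lambda)$ has degree $1$. By Theorem~\ref{obstruct} and~\eqref{chern}, $R_{n-1}$ has a Chern element of order $n-1$ but none of order $n$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{cor}
Let $k$ be algebraically closed or finite, and let $N\ge1$. Then $\one[1/N]$ satisfies Poincar\'e Duality on all projective $d$-folds if and only if every prime $p\le d$ divides $N$. In that case
\[
E^{*,*}(X)[1/N]\simeq E_{2d-*,d-*}(X)[1/N]
\]
for every projective $d$-fold $X$, naturally in the arbitrary spectrum $E\in\SH(k)$.
\end{cor}

\begin{proof}
We may assume $d\ge2$. Suppose that all primes $p\le d$ divide $N$. One has $(1+\langle-1\rangle)\eta=0$, see~\cite{Mo2}, and $2\langle-1\rangle=2$ in $\mathrm{GW}(k)$ for our fields. So $4\eta=0$, and $\one[1/N]$ has a Chern element of order $2$. For $2\le n<d$ the number $m_n$ is invertible, so Theorem~\ref{orient} and~\eqref{chern} take us from order $n$ to order $n+1$. As in the proof of Theorem~\ref{main}(a), $\nu$ is then orientable for $\one[1/N]$, which means that $S^\nu[1/N]\simeq\one[1/N]$ in $\SH(X)$. This gives Poincar\'e Duality, and Atiyah duality gives the assertion about $E$.

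Suppose now that $p\le d$ does not divide $N$. The operation $\Phi$ of Lemma~\ref{operation}, for $r=1$, kills the ring map $\one[1/N]\to\HH\F_p$, since $\CH^{p-1}(\pt)=0$. It kills no nonzero multiple of $\thom(\lambda)$ on $\P^{p-1}$. Hence there is no Chern element of order $p$, and Theorem~\ref{main}(b) applies.
\end{proof}

\begin{ex}\label{fermat}
Let $d+1=p^r$ and $k=\mathbb C(t_1,\dots,t_{d+1})$. Consider the hypersurface
\[
X=\{x_0^p+t_1x_1^p+\dots+t_{d+1}x_{d+1}^p=0\}\subset\P^{d+1}.
\]
Choose a valuation of $k$, trivial on $\mathbb C$, whose value group is freely generated by the values of the $t_i$. To an extension of degree prime to $p$ it has a prolongation with ramification index prime to $p$. There the nonzero terms of the equation have distinct values, so they cannot sum to zero. Thus all closed points of $X$ have degree divisible by $p$. But $\deg s_d(X)=p(d+2-p^d)$ is not divisible by $p^2$. Therefore $X$ violates~\eqref{star}.
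\end{ex}

\section{Proof of The Orientation Theorem}\label{sec:or}

Let first $d=1$, so that $m_1=2$. On a variety of dimension at most $1$, a class of rank $0$ is determined by its determinant. By assumption $\det\xi\simeq L^{\otimes2}$ for some line bundle $L$. So $\xi=[L]-[L^\vee]$, and $S^\xi\simeq\one$ by {\bf O.1}.

From now on $d\ge2$. Then $\eta$ vanishes in $A$, so the unit of $A$ factors through the spectrum $K_0$ of Appendix~\ref{appA} (the case $m=0$ of $K_m$). Put $m=1$ if $m_d$ is invertible in $A^{0,0}(\pt)$, and $m=m_d$ otherwise. In all cases of the theorem $s_d(\xi)\in m\cdot\CH^d(X)$.

We build an orientation cell by cell on the Thom spectrum of a Grassmannian. There are three stages:
\begin{itemize}
\item fundamental classes of test varieties give relations among the obstructions;
\item these relations kill all obstructions below dimension $d$, and leave a single one, annihilated by $m$, in dimension $d$;
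\item the divisibility of $s_d(\xi)$ allows $X^\xi$ to avoid this last obstruction.
\end{itemize}

For a map $g\colon Z^\zeta\to T^j$, define $\cl(g)\in\CH^j(Z)$ by requiring that the class of $g$ in integral motivic cohomology be $\cl(g)\smallsmile\thom(\zeta)$.

\begin{de}
A {\bf test pair} $(Z,\zeta)$ consists of a projective variety $Z$ with a rational point that generates $\CH_0(Z)$, and a class $\zeta\in K_0(Z)$ of rank $0$ such that $\nu_Z-\zeta$ is orientable.
\end{de}

\begin{lemma}\label{test}
Let $(Z,\zeta)$ be a test pair of dimension $j$. There are a class $c\in A_{2j,j}(Z^\zeta)$ and a unit $e\in A_{0,0}(\pt)$ such that $g_*(c)=\deg\cl(g)\cdot e$ for all $g\colon Z^\zeta\to T^j$.
\end{lemma}

\begin{proof}
Let $c$ correspond under~\eqref{atiyah} to an orientation of $\nu_Z-\zeta$. Let $z$ be the given rational point, and normalize $\kappa_z$ so that $\cl(\kappa_z)=[z]$. By {\bf D.2}, $e=(\kappa_z)_*(c)$ is a unit.

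Put $n=\deg\cl(g)$. Then $\cl(g-n\kappa_z)=0$. By Lemma~\ref{chow} the map $g-n\kappa_z$ becomes zero in $[Z^\zeta,T^j\wedge K_0]$, hence in $A^{2j,j}(Z^\zeta)$. Pairing this class with $c$ gives $g_*(c)=ne$.
\end{proof}

We use two finite families of test pairs.
\begin{enumerate}
\item[(i)] For a partition $I=(i_1,\dots,i_l)$ of $j\le d$ with all parts less than $d$, take
\[
Z=\P^{i_1}\times\dots\times\P^{i_l},\qquad\zeta=\lambda_1+\dots+\lambda_l,
\]
where $\lambda_a$ is pulled back from the $a$-th factor. The class $\nu_Z-\zeta=-\sum_a(i_a+2)\lambda_a$ is orientable by~\eqref{chern}.
\item[(ii)] Take $\zeta=\nu_Z$, where $Z$ is $\P^d$ or a Milnor hypersurface of bidegree $(1,1)$ in $\P^i\times\P^{d+1-i}$, $2\le i\le d-1$. The latter is a projective bundle over a projective space. The degrees of $s_d(Z)$ are $d+1$ and $-\binom{d+1}{i}$, and their greatest common divisor is $m_d$.
\end{enumerate}

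Let $G$ be the Grassmannian of rank $n$ quotients of $k^N$, with universal quotient $\cQ$, and put $M=G^{\cQ-n}$. By Jouanolou's trick, any variety $Z$ has a vector bundle torsor $Z'\to Z$ with $Z'$ affine. If $n$ and $N-n$ are large, a given class $\zeta$ of rank $0$ is pulled back on $Z'$ from $\cQ-n$. This gives a \emph{classifying map} $Z^\zeta\simeq(Z')^\zeta\to M$, which respects Thom classes and characteristic classes. Fix $n\ge d$ and $N\ge n+d$ so large that $(X,\xi)$ and all pairs (i), (ii) have classifying maps.

For $j\le d$ the group $\CH^j(G)$ is the group of symmetric forms of degree $j$ in the Chern roots of $\cQ$. Let $L_j=\Hom(\CH^j(G),\Z)$. Let $U_j\subset G$ be the open union of the Schubert cells of codimension at most $j$, and put $M_j=U_j^{\cQ-n}$. By homotopy purity, $M_j/M_{j-1}$ is a sum of copies of $T^j$, one for each cell of codimension $j$. The closures of these cells form a basis of $\CH^j(G)$. Thus $M_0\simeq\one$, and we have cofibre sequences
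\begin{equation}\label{cells}
M_{j-1}\to M_j\to L_j\otimes T^j\xrightarrow{\partial}\Sigma M_{j-1}.
\end{equation}
We choose the signs so that, for $\sigma\in\CH^j(G)$, the composite $M_j\to L_j\otimes T^j\xrightarrow{\sigma}T^j$ has class $\sigma|_{U_j}$. By Lemma~\ref{vanish}, a map $Z^\zeta\to M$ lifts to $M_j$ whenever $\dim Z\le j$.

Given $v\colon M_{j-1}\to A$, the composite of $\partial$ with $\Sigma v$ is a homomorphism
\[
\chi_v\colon L_j\to A_{2j-1,j}(\pt).
\]
The map $v$ extends to $M_j$ if and only if $\chi_v=0$.

\begin{lemma}\label{relation}
Let $(Z,\zeta)$ be one of the pairs {\rm(i), (ii)}, of dimension $j$. Define $\varphi\in L_j$ by $\varphi(\sigma)=\deg\sigma(\zeta)$. Then $\chi_v(\varphi)=0$ for every $v\colon M_{j-1}\to A$.
\end{lemma}

\begin{proof}
Lift the classifying map to $g\colon Z^\zeta\to M_j$, and take $c$ and $e$ from Lemma~\ref{test}. By that lemma the image of $g_*(c)$ in $A_{2j,j}(L_j\otimes T^j)=L_j\otimes A_{0,0}(\pt)$ is $\varphi\otimes e$. By exactness of~\eqref{cells}, $\partial_*(\varphi\otimes e)=0$. Pairing with $v$ gives $e\cdot\chi_v(\varphi)=0$, and $e$ is a unit.
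\end{proof}

For a partition $I$ of $j$, let $\varphi_I\in L_j$ be the element of the basis dual to the monomial symmetric functions. The pair (i) attached to $I$ has $\varphi=\varphi_I$. Since $s_d$ is the monomial function of the partition $(d)$, we have
\[
L_d=L'\oplus\Z\varphi_{(d)},
\]
where $L'$ is the kernel of evaluation at $s_d$ and is spanned by the $\varphi_I$ with $I\ne(d)$.

\begin{prop}\label{skeleton}
The unit $M_0=\one\to A$ extends to a map $v\colon M_{d-1}\to A$. It satisfies $\chi_v(L')=0$ and $m\cdot\chi_v(\varphi_{(d)})=0$.
\end{prop}

\begin{proof}
For $j<d$ every partition of $j$ occurs in (i). So by Lemma~\ref{relation} every map $M_{j-1}\to A$ extends to $M_j$. This gives $v$.

For $j=d$ the pairs (i) give $\chi_v(L')=0$. Then the pairs (ii) give $\deg s_d(Z)\cdot\chi_v(\varphi_{(d)})=0$. Hence $m_d$ annihilates $\chi_v(\varphi_{(d)})$, and so does $m$.
\end{proof}

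Let $M'$ be the fibre of the composite
\[
t\colon M_d\to L_d\otimes T^d\xrightarrow{s_d}T^d\to T^d\wedge K_m .
\]

\begin{prop}
The map $v$ extends to $v'\colon M'\to A$, and the classifying map of $\xi$ lifts to $g\colon X^\xi\to M'$. The composite $u=v'g$ is an orientation of $\xi$.
\end{prop}

\begin{proof}
By the definition of $K_m$, the fibre of $L_d\otimes T^d\to T^d\wedge K_m$ is
\[
F=(L'\otimes T^d)\oplus T^d\oplus(T^d\wedge S^{1,1}).
\]
Its summands map to $L_d\otimes T^d$ by the inclusion, by $m\varphi_{(d)}$ and by $\varphi_{(d)}\otimes\eta$. Pulling back~\eqref{cells}, we get a cofibre sequence $M_{d-1}\to M'\to F$. The obstruction to extending $v$ over $M'$ therefore has the components
\[
\chi_v|_{L'},\qquad m\cdot\chi_v(\varphi_{(d)}),\qquad\chi_v(\varphi_{(d)})\cdot\eta .
\]
The first two vanish by Proposition~\ref{skeleton}. The third vanishes because $\eta$ is zero in $A$. So $v'$ exists.

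Lift the classifying map of $\xi$ to $M_d$. Under the isomorphism of Lemma~\ref{chow}, its composite with $t$ is the class of $s_d(\xi)$ in $\CH^d(X)/m$. This class is zero, so $g$ exists.

It remains to check that $u$ is a unit locally. Let $U$ be a connected Nisnevich neighbourhood of a point of $X$ on which $S^\xi$ is trivialized. The spectrum $M'/M_0$ is built from $T^d\wedge S^{1,1}$ and spheres $T^j$ with $j\ge1$. So its zeroth homotopy sheaves vanish. After shrinking $U$, the map $g|_U\colon U_+\to M'$ thus factors through some $a\colon U_+\to M_0=\one$.

The Thom class of $M$ restricts to the unit on $M_0$ and to $\thom(\xi)$ on $X^\xi$. Hence the image of $a$ in $(\HH\Z)^{0,0}(U)=\Z$ is $\pm1$. The map $K_0\to\HH\Z$ is an isomorphism on zeroth homotopy sheaves. So, after shrinking $U$ again, the image of $a$ in $[U_+,K_0]$ is $\pm1$. As $v'|_{M_0}$ is the unit of $A$, which factors through $K_0$, we obtain $u|_U=\pm1$.
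\end{proof}

This proves Theorem~\ref{orient}.

\section{Proof of The Extension Theorem}\label{sec:ext}

The hypothesis concerns only global groups. The main step is to derive from it a local property of the fundamental class.

\begin{prop}\label{unit}
Let $B=B_{n,d}$ and $u\in A^{0,0}(B,\nu)$. If multiplication by $u$ maps $A^{2,1}(B)$ onto $A^{2,1}(B,\nu)$, then $u$ is an orientation.
\end{prop}

\begin{proof}
Let $B^\circ$ be the complement of the centre of the blow-up, an open subset of both $(\P^1)^d$ and $B$. Since $x_1=x_2=1$ on the centre, $B^\circ$ contains the origin $o$, the first two coordinate axes $\ell_1,\ell_2\simeq\P^1$ through $o$, and the projective divisors $D_i=\{x_i=\infty\}$ for $i=1,2$. By the case $d=1$ of Theorem~\ref{orient}, $\nu$ is orientable on $\P^1$. Hence it has an orientation $\theta$ on $B^\circ$. Write $u|_{B^\circ}=w\theta$ with $w\in A^{0,0}(B^\circ)$. By {\bf O.2} it suffices to show that $w_0=w(o)$ is a unit of the ring $\Lambda=A^{*,*}(\pt)$.

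Let $h\in A^{2,1}(\P^1)$ be the class of the collapse $\P^1\to\P^1/(\P^1-\infty)\simeq T$. Then $A^{*,*}(\P^1)=\Lambda\oplus\Lambda h$. The class $h$ vanishes on both standard affine charts, so $h(0)=0$ and $h^2=0$.

The class $x_i^*(h)\theta$ on $B^\circ$ has support in $D_i$, which is closed in $B$. By excision it extends to a class in $A^{2,1}(B,\nu)$. By hypothesis this extension has the form $\beta_iu$. Thus
\[
x_i^*(h)=\beta_iw\quad\text{on }B^\circ,\qquad i=1,2.
\]
Write $w|_{\ell_j}=w_0+w_jh$ and $\beta_i|_{\ell_j}=b_i+b_{ij}h$. The constant term $b_i=\beta_i(o)$ does not depend on $j$. Restricting to $\ell_j$ and comparing the coefficients of $h$, we get
\[
\delta_{ij}=b_iw_j+b_{ij}w_0 .
\]
The element $w_0$ is central. In $\Lambda/w_0\Lambda$ we have $b_1w_1=b_2w_2=1$ and $b_1w_2=0$. Homogeneous elements of $\Lambda$ commute up to units, so in this quotient $b_1$ and $w_2$ are units with product zero. Hence $\Lambda/w_0\Lambda=0$.
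\end{proof}

\begin{lemma}\label{step}
Let $n\ge2$, and suppose that $\nu-\lambda$ is orientable on $\P^{n-1}$. Then every Chern element of order $n-1$ extends to one of order $n$.
\end{lemma}

\begin{proof}
Let $x$ be a rational point of $\P^{n-1}-\P^{n-2}$. The inclusion $\P^{n-2}\to\P^{n-1}-x$ is an $\A^1$-equivalence. So there is a cofibre sequence
\[
(\P^{n-2})^\lambda\to(\P^{n-1})^\lambda\xrightarrow{\kappa_x}T^{n-1}\xrightarrow{\partial}\Sigma(\P^{n-2})^\lambda .
\]
The $T$-suspension of its first map is the inclusion $\P^{n-1}\subset\P^n$. By~\eqref{atiyah} and {\bf D.2}, the image of $(\kappa_x)_*$ in $A$-homology contains a unit. Hence $\partial_*(1)=0$. The obstruction to extending a map $v\colon(\P^{n-2})^\lambda\to A$ is the pairing of $v$ with $\partial_*(1)$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extend}]
By {\bf D.1} and Proposition~\ref{unit}, $\nu$ is orientable on each $B_{n,d}$. Consider the fibre $\P^{n-1}$ of the exceptional divisor over a rational point of the centre. Its normal bundle in $B_{n,d}$ has class $[\cO(-1)]+d-n$. So $\nu_{\P^{n-1}}-([\cO(-1)]-1)$ is orientable, and by {\bf O.1} so is $\nu_{\P^{n-1}}-\lambda$. Applying Lemma~\ref{step} for $n=2,\dots,d$, we obtain a Chern element of order $d$.

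If $A$ has Chern elements of all finite orders, then $\nu-\lambda=-(n+1)\lambda$ is orientable on every $\P^{n-1}$. Lemma~\ref{step} then gives a compatible sequence of Chern elements. By the Milnor exact sequence it comes from a class on $\P^\infty$.
\end{proof}

\section{Proof of The Obstruction Theorem}\label{sec:obs}

Let $d+1=p^r$ and $H=\HH\F_p$. Put $Q=(\P^{d-1})^\lambda$, and let $b\colon\one\to Q$ be the inclusion of the fibre over a rational point. Consider the free $E_\infty$-algebra on $Q$ in $\SH(k)$ and its localization:
\[
\Sym Q=\bigoplus_{n\ge0}(Q^{\wedge n})_{h\Sigma_n},\qquad R_d=(\Sym Q)[b^{-1}].
\]
By {\bf O.2} the map $Q\to R_d$ is an orientation of $\lambda$. So $R_d$ has a Chern element of order $d$. The Thom class $Q\to H$ induces a map of $E_\infty$-algebras $\rho_0\colon\Sym Q\to H$. It sends $b$ to a unit, and so induces $\rho\colon R_d\to H$.

Let $\Phi\colon H\to T^d\wedge H$ be the operation of Lemma~\ref{operation}. To control the homotopy orbits in $\Sym Q$, we truncate the target of $\Phi$.

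\begin{lemma}\label{trunc}
There is a map $\tau\colon T^d\wedge H\to C$ such that:
\begin{enumerate}
\item[(a)] $[\Sigma^iT^j,C]=0$ for all $i>0$ and all $j$;
\item[(b)] $\tau$ is injective on $[X^\xi,-]$ for every variety $X$ and every $\xi$ of rank $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the $H$-module $C_0=T^d\wedge H$. Let $C_{n+1}$ be the cofibre of the $H$-linear map $\bigoplus\Sigma^iT^j\wedge H\to C_n$, where the sum runs over all homotopy classes $\Sigma^iT^j\to C_n$ with $i>0$. Let $C$ be the colimit. Then (a) holds by compactness of the spheres.

For $i>0$ we have $[X^\xi,\Sigma^iT^j\wedge H]\simeq H^{2j+i,j}(X)=0$. So each map $[X^\xi,C_n]\to[X^\xi,C_{n+1}]$ is injective, and (b) follows by compactness of $X^\xi$.
\end{proof}

\begin{prop}\label{null}
The composite $\tau\Phi\rho_0\colon\Sym Q\to C$ is zero.
\end{prop}

\begin{proof}
The spectrum $Q^{\wedge n}$ is a finite iterated extension of spheres $T^j$. By Lemma~\ref{trunc}(a), the space of maps from $Q^{\wedge n}$ to $C$ is discrete. Its homotopy fixed points under $\Sigma_n$ are therefore its fixed points. So the restriction
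\[
[(Q^{\wedge n})_{h\Sigma_n},C]\to[Q^{\wedge n},C]
\]
is injective.

Now $Q^{\wedge n}$ is the Thom spectrum of $\zeta=\lambda_1+\dots+\lambda_n$ on $(\P^{d-1})^n$, and $\rho_0$ restricts to $\thom(\zeta)$ on it. The class $s_d(\zeta)$ is the sum of the $d$-th powers of the hyperplane classes, which is zero. So $\Phi(\thom(\zeta))=0$ by Lemma~\ref{operation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruct}]
The spectrum $R_d$ is the telescope of multiplication by $b$ on $\Sym Q$, and $X^\xi$ is compact. Hence some multiple $b^Nu$ lifts to a map $u_0\colon X^\xi\to\Sym Q$. Since $X$ is connected and $\rho(u)\ne0$, we have $\rho_0u_0=a\cdot\thom(\xi)$ with $a\in\F_p^\times$. By Proposition~\ref{null} and Lemma~\ref{trunc}(b), $\Phi\rho_0u_0=0$. Thus $s_d(\xi)\smallsmile\thom(\xi)=0$, that is, $s_d(\xi)=0$ in $\CH^d(X)/p$.
\end{proof}

\appendix

\section{Some properties of connective spectra}\label{appA}

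A spectrum $E$ is \emph{connective} if its homotopy sheaves $\underline\pi_i(E)_j$, the Nisnevich sheaves associated with $U\mapsto[\Sigma^iU_+,S^{j,j}\wedge E]$, vanish for $i<0$ and all $j$. We use Morel's theorems~\cite{Mo1,Mo2}. They say that $\one$ is connective and that $\underline\pi_0(\one)_*$ is Milnor--Witt $K$-theory $\mathbf K^{MW}_*$. The spectrum $\HH\Z$ is also connective, and on $\underline\pi_0$ its unit induces the quotient map $\mathbf K^{MW}_*\to\mathbf K^{MW}_*/\eta=\mathbf K^M_*$. These facts pass to imperfect fields by essentially smooth base change from the prime field, see~\cite{Hoy2}.

\begin{lemma}\label{vanish}
Let $X$ be a variety of dimension at most $n$, and let $\xi\in K_0(X)$ have rank $0$.
\begin{enumerate}
\item[(a)] If $E$ is connective and $i+j>n$, then $[X^\xi,\Sigma^iT^j\wedge E]=0$.
\item[(b)] If a map of connective spectra is an isomorphism (an epimorphism) on $\underline\pi_0(-)_*$, it induces a bijection (a surjection) on $[X^\xi,T^n\wedge-]$.
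\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sheaf of mapping spectra $U\mapsto\mathrm{map}(U^\xi,\Sigma^iT^j\wedge E)$ on the small Nisnevich site of $X$. Since $S^\xi$ is locally trivial, its homotopy sheaves vanish in degrees below $i+j$. The site has homotopy dimension at most $n$, so the descent spectral sequence gives (a). For $i=0$ and $j=n$ it identifies the group in question with $H^n_{\mathrm{Nis}}$ of the lowest homotopy sheaf, which is locally $\underline\pi_0(E)_n$. The functor $H^n_{\mathrm{Nis}}(X,-)$ is right exact, and (b) follows.
\end{proof}

For an integer $m\ge0$, let $K_m$ be the cofibre of $(m,\eta)\colon\one\oplus S^{1,1}\to\one$. The unit of $\HH\Z/m$, which means $\HH\Z$ for $m=0$, factors through $K_m$. By the facts recalled above, the map $K_m\to\HH\Z/m$ is an isomorphism on $\underline\pi_0(-)_*$, and $\one\to K_m$ is an epimorphism. Lemma~\ref{vanish}(b) and the Thom isomorphism now give the following statement.

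\begin{lemma}\label{chow}
For $X$ and $\xi$ as in Lemma~\ref{vanish}, the class in motivic cohomology defines an isomorphism
\[
[X^\xi,T^n\wedge K_m]\simeq\CH^n(X)/m .
\]
The map from $[X^\xi,T^n]$ to this group is onto, and it sends $g$ to the class of $\cl(g)$. \qed
\end{lemma}

\section{The additive Chern class and Steenrod operations}\label{appB}

Let $d+1=p^r$ and $H=\HH\F_p$. There are reduced power operations $P^i\colon H\to T^{i(p-1)}\wedge H$. On Chow rings modulo $p$, the total operation $P_t=\sum_it^iP^i$ is multiplicative, and it sends a divisor class $x$ to $x+tx^p$. For $p\ne\operatorname{char}k$ see~\cite{Vo,HKO}, and for $p=\operatorname{char}k$ see~\cite{Pr} and also~\cite{AE}. The next lemma is well known in topology.

\begin{lemma}\label{operation}
There is a map $\Phi\colon H\to T^d\wedge H$, a polynomial in the $P^i$, such that $\Phi(\thom(\xi))=s_d(\xi)\smallsmile\thom(\xi)$ for every class $\xi$ of rank $0$ on a variety.
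\end{lemma}

\begin{proof}
Put $\Phi_1=P^1$ and $\Phi_{i+1}=P^{p^i}\Phi_i-\Phi_iP^{p^i}$. We claim that $\Phi_i$ acts on polynomials in divisor classes as the derivation $x\mapsto x^{p^i}$. This is clear for $i=1$. If it holds for $i$, then for a polynomial $f(x_1,x_2,\dots)$ we have
\[
(P_t\Phi_i-\Phi_iP_t)(f)=t^{p^i}\sum_jP_t\Bigl(\frac{\partial f}{\partial x_j}\Bigr)\,x_j^{p^{i+1}} .
\]
The coefficient of $t^{p^i}$ gives the claim for $i+1$. Put $\Phi=\Phi_r$.

By Jouanolou's trick and the splitting principle, it suffices to treat the Thom class of a sum $V$ of line bundles, with first Chern classes $x_j$. The cohomology of its Thom space embeds in that of the projective completion of $V$. There the Thom class is $\prod_j(h+x_j)$, where $h$ is the class of the hyperplane at infinity, and it is annihilated by $h$. So $\Phi$ multiplies it by $\sum_j(h+x_j)^d$, that is, by $\sum_jx_j^d$.
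\end{proof}

\begin{prop}\label{divisible}
Let $X$ be a projective variety of dimension $d=p^r-1$. If $k$ is algebraically closed, or perfect of characteristic $p$, or finite, then $s_d(X)\in p\cdot\CH_0(X)$.
\end{prop}

\begin{proof}
Write $\thom=\thom(\nu_X)$, so that $\Phi(\thom)=-s_d(X)\smallsmile\thom$. The operation $\Phi$ commutes with pull-back along the dual maps $g^\vee$ of {\bf D.3}. Let $f\colon X\to\pt$ be the structure map.

Let $k$ be algebraically closed. The pull-back of $\thom$ along $f^\vee\colon T^d\to X^\nu$ lies in $H^{-2d,-d}(\pt)=0$. Applying $\Phi$, we see that $p$ divides $\deg s_d(X)$. This suffices, because $X$ has a rational point and the group of classes of zero-cycles of degree $0$ is divisible.

Let $k$ be perfect of characteristic $p$, and let $F\colon X\to X^{(p)}$ be the relative Frobenius. It has degree $p^d$, so the pull-back of $\thom$ along $F^\vee$ is zero. Applying $\Phi$ gives $F_*s_d(X)=0$ in $\CH_0(X^{(p)})/p$. The projection $X^{(p)}\to X$ is an isomorphism of schemes, and its composite with $F$ is the absolute Frobenius. The latter acts as the identity on zero-cycles, since the residue fields of closed points are perfect. So $F_*$ is bijective on $\CH_0$, and the claim follows.

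Finally, let $k$ be finite of characteristic different from $p$. By a transfer argument we may assume that $\mu_p\subset k$. Treating each component over its field of constants, we may also assume that $X$ is geometrically connected. By the theorem of Kato and Saito~\cite{KS}, the reciprocity map $\CH_0(X)/p\to\pi_1^{\mathrm{ab}}(X)/p$ is an isomorphism. The characters of the target are the classes
\[
\alpha\in H^1_{\text{\'et}}(X,\mu_p)=H^{1,1}(X).
\]
Under the identification $\mu_p\simeq k^\times/p$, the value of $\alpha$ on the Frobenius element of a closed point $x$ is the norm $N_{k(x)/k}(\alpha|_x)$. So we must show that $f_*(s_d(X)\smallsmile\alpha)=0$ in $H^{1,1}(\pt)=k^\times/p$ for all $\alpha$.

By instability, $P^i(\alpha)=0$ for $i>0$, see~\cite[\S9]{Vo}. The Cartan formula then gives $P^i(y\smallsmile\alpha)=P^i(y)\smallsmile\alpha$ for all $y\in H^{2j,j}(X,\nu)$. For $p=2$ the extra terms in that formula vanish, because they involve odd squares of $y$, which lie in the zero groups $H^{2l+1,l}(X,\nu)$. Therefore
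\[
\Phi(\thom\smallsmile\alpha)=-s_d(X)\smallsmile\thom\smallsmile\alpha .
\]
The pull-back of $\thom\smallsmile\alpha$ along $f^\vee$ lies in $H^{1-2d,1-d}(\pt)=0$. Applying $\Phi$ gives the required vanishing.
\end{proof}

For $d=1$ this proposition is the classical existence of a theta characteristic over these fields.

\end{document}
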